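\documentclass[10pt,twoside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.45in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\sumstar}{\sideset{}{^{*}}\sum}

\begin{document}

\title{Large values of the error term in Goldbach's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the error in the Hardy--Littlewood formula for Goldbach's problem is $\Omega(n^{1/2}\log n\,(\log\log n)^{1/2})$. Thus the bound $\Omega(n^{1/2}\log n)$, obtained by Montgomery and Vaughan in 1973, is not best possible.
\end{abstract}

\maketitle

\section{Introduction} \label{section 1}

Let $r(n)$ be the number of ordered pairs of primes with sum $n$, and let
\[
R(n)=\sum_{m+m'=n}\Lambda(m)\Lambda(m')
\]
be the corresponding count with von Mangoldt weights. Put $\mathfrak{S}(n)=0$ for odd $n$ and, for even $n$,
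\[
\mathfrak{S}(n)=2C_{2}\prod_{\substack{p\mid n\\ p>2}}\frac{p-1}{p-2},
\qquad\text{where}\qquad
C_{2}=\prod_{p>2}\frac{p(p-2)}{(p-1)^{2}}.
\]
Hardy and Littlewood \cite{HL3} conjectured that $R(n)\sim\mathfrak{S}(n)n$ as $n\to\infty$ through even values. We study the errors
\[
E(n)=R(n)-\mathfrak{S}(n)n,
\qquad
E^{*}(n)=r(n)-\mathfrak{S}(n)\int_{2}^{n-2}\frac{dt}{\log t\,\log(n-t)}.
\]

Good upper bounds for these errors are available only on average. For example, the work of Hardy and Littlewood \cite{HL5} gives
\[
\sum_{n\leq N}E(n)^{2}\ll N^{5/2+\epsilon}
\]
on the Generalized Riemann Hypothesis. In the other direction, Montgomery and Vaughan \cite{MV1973} used Parseval's identity to prove that
\begin{equation} \label{eq-1}
\sum_{n\leq N}E(n)^{2}=\Omega(N^{2}(\log N)^{2}),
\end{equation}
and hence that
\begin{equation} \label{eq-2}
E(n)=\Omega(n^{1/2}\log n).
\end{equation}
Here $f=\Omega(g)$ means that $\limsup|f|/g>0$.

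Much of the later work concerns the summatory function of $R(n)$. Granville \cite{Granville} and Bhowmik, Halupczok, Matsumoto, and Suzuki \cite{BHMS} related its size in arithmetic progressions to the zeros of Dirichlet $L$-functions. Bhowmik and Schlage-Puchta \cite{BSP} obtained an omega result for it from the large values that $R(n)$ takes at multiples of primorials. To our knowledge, \eqref{eq-2} has remained the best result for individual $n$.

The order of magnitude in \eqref{eq-1} is the one that a random model of the primes predicts, so one cannot expect to improve \eqref{eq-2} by averaging over all $n$. This leaves the question of whether $E(n)=O(n^{1/2}\log n)$. We answer it in the negative, with no unproved hypothesis.

\begin{theorem} \label{theorem-1}
We have
\[
E(n)=\Omega\bigl(n^{1/2}\log n\,(\log\log n)^{1/2}\bigr)
\qquad\text{and}\qquad
E^{*}(n)=\Omega\left(\frac{n^{1/2}(\log\log n)^{1/2}}{\log n}\right).
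\]
\end{theorem}

The proof does not control the sign of the error. Nor does it determine the maximal order: if the errors have Gaussian tails, then their extreme values should be larger by a further factor $(\log n)^{1/2}$.

\section{Statement of results} \label{section 2}

We treat the two errors together. Let $\kappa\in\{0,1\}$, and put $w(m)=(\log m)^{-\kappa}$ for integers $m\geq2$ and $w(m)=0$ otherwise. Define
\[
R_{\kappa}(n)=\sum_{m+m'=n}\Lambda(m)w(m)\Lambda(m')w(m'),
\qquad
M_{\kappa}(n)=\sum_{m+m'=n}w(m)w(m'),
\]
and
\[
E_{\kappa}(n)=R_{\kappa}(n)-\mathfrak{S}(n)M_{\kappa}(n).
\]
For $n\geq4$ we have $M_{0}(n)=n-3$, and $M_{1}(n)$ differs by $O(1)$ from the integral in the definition of $E^{*}(n)$. Also, $\mathfrak{S}(n)\ll\log\log n$, and there are $O(n^{1/2}/\log n)$ proper prime powers up to $n$. Therefore
\begin{equation} \label{eq-3}
E(n)=E_{0}(n)+O(\log\log n),
\qquad
E^{*}(n)=E_{1}(n)+O\left(\frac{n^{1/2}}{\log n}\right).
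\end{equation}
We shall also use the trivial estimate
\begin{equation} \label{eq-4}
E_{\kappa}(n)\ll n(\log2n)^{2}.
\end{equation}

In view of \eqref{eq-3}, Theorem \ref{theorem-1} is contained in the following localized statement.

\begin{theorem} \label{theorem-2}
There is an absolute constant $c_{1}>0$ such that, for $\kappa\in\{0,1\}$ and every sufficiently large $N$, some integer $n$ with $N^{1/2}<n\leq N$ satisfies
\[
|E_{\kappa}(n)|\geq c_{1}n^{1/2}(\log n)^{1-2\kappa}(\log\log n)^{1/2}.
\]
\end{theorem}

We write $\mathrm{GRH}^{\flat}$ for the Riemann Hypothesis for all $L(s,\chi)$ with $\chi$ primitive of squarefree conductor, including $\zeta(s)$. The proof of Theorem \ref{theorem-2} has two cases, according as $\mathrm{GRH}^{\flat}$ is true or false. For this reason the threshold for $N$ is ineffective. The first case is the main one.

\begin{theorem} \label{theorem-3}
Assume $\mathrm{GRH}^{\flat}$. For sufficiently large $N$, uniformly for squarefree $W\leq N^{1/20}$, we have
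\[
\sum_{\substack{N^{1/2}<n\leq N\\ W\mid n}}\frac{E_{\kappa}(n)^{2}}{n^{2}}
\gg\frac{(\log N)^{3-4\kappa}}{\phi(W)}.
\]
\end{theorem}

The mean value of $\mathfrak{S}(n)$ over the multiples of $W$ is $W/\phi(W)$. Thus Theorem \ref{theorem-3} says that, on average over these multiples, $E_{1}(n)^{2}$ is at least a constant times the main term $\mathfrak{S}(n)M_{1}(n)$. This is the order predicted by a Poisson model for $r(n)$.

\begin{theorem} \label{theorem-4}
Let $\chi$ be a primitive character of squarefree conductor $q\geq1$, and suppose that $L(s,\chi)$ has a zero with real part $\beta>1/2$. Then, for every $\epsilon>0$ and every sufficiently large $N$,
\[
\max_{N^{1/2}<n\leq N}|E_{\kappa}(n)|\geq N^{\beta-\epsilon}.
\]
\end{theorem}

The principle that a zero off the critical line forces large errors in Goldbach's problem is known from \cite{Granville, BHMS}. We include a proof because we need the localized form.

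Theorem \ref{theorem-3} rests on an extension of the following argument. On summing the errors in a binary problem one recovers the remainder in the prime number theorem, and Cauchy's inequality then bounds their mean square from below. This goes back to \cite{MV1973}; see Chou, Haag, Huryn, and Ledoan \cite[Section 3]{CHHL} for differences of primes. We twist the sum by a primitive character $\chi$ of modulus $d$ prime to $W$, and replace Cauchy's inequality by the large sieve. The contributions of all such characters with $d$ up to a power of $N$ can then be added. Restricting to $W\mid n$ multiplies each contribution by $(W/\phi(W))^{2}$, while the condition $(d,W)=1$ costs only one factor $W/\phi(W)$.

\section{Proof of Theorem \ref{theorem-2}} \label{section 3}

We take Theorems \ref{theorem-3} and \ref{theorem-4} for granted. If $\mathrm{GRH}^{\flat}$ is false, then the functional equation supplies a zero with $\beta>1/2$, and Theorem \ref{theorem-4} gives more than is required.

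Suppose that $\mathrm{GRH}^{\flat}$ is true, and let $W$ be the product of the primes up to $\frac{1}{40}\log N$. The estimates of Chebyshev and Mertens give
\[
W\leq N^{1/20}
\qquad\text{and}\qquad
\frac{W}{\phi(W)}\gg\log\log N.
\]
Let $B$ be the maximum of $E_{\kappa}(n)^{2}/n$ over $N^{1/2}<n\leq N$. By Theorem \ref{theorem-3},
\[
\frac{(\log N)^{3-4\kappa}}{\phi(W)}
\ll B\sum_{\substack{n\leq N\\ W\mid n}}\frac{1}{n}
\ll\frac{B\log N}{W}.
\]
Hence $B\gg(\log N)^{2-4\kappa}\log\log N$. Since $\log n\asymp\log N$ in this range, Theorem \ref{theorem-2} follows.

\section{Proof of Theorem \ref{theorem-3}} \label{section 4}

All implied constants in this section are absolute. For $x\geq2$, let
\[
Y=Y(x)=\sum_{m}w(m)e^{-m/x},
\]
so that
\begin{equation} \label{eq-5}
Y\asymp\frac{x}{(\log x)^{\kappa}}
\qquad\text{and}\qquad
Y^{2}=\sum_{n}M_{\kappa}(n)e^{-n/x}.
\end{equation}
We have $\mathfrak{S}(n)=\sum_{k\mid n}g(k)$, where $g(k)=0$ for odd $k$ and
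\[
g(k)=2C_{2}\,\mu(k)^{2}\prod_{\substack{p\mid k\\ p>2}}\frac{1}{p-2}
\]
for even $k$. Our first lemma, which is unconditional, evaluates periodic twists of the main term.

\begin{lemma} \label{lemma-1}
Let $\xi:\mathbb{Z}\to\mathbb{C}$ have period $q$ and satisfy $|\xi|\leq1$. Put
\[
\xi_{k}=\frac{1}{q}\sum_{j=1}^{q}\xi(jk),
\qquad
\mathfrak{m}(\xi)=\sum_{k=1}^{\infty}\frac{g(k)\xi_{k}}{k}.
\]
Then, for $x\geq2$,
\[
\sum_{n}\mathfrak{S}(n)M_{\kappa}(n)\xi(n)e^{-n/x}=\mathfrak{m}(\xi)Y^{2}+O(qx\log x).
\]
\end{lemma}

\begin{proof}
Comparison with an Euler product gives $\sum_{k\leq t}g(k)\ll\log2t$ for $t\geq1$, and hence $\sum_{k>t}g(k)/k\ll t^{-1}\log2t$. It follows that
\[
\sum_{n\leq t}\mathfrak{S}(n)\xi(n)
=\sum_{k\leq t}g(k)\left(\frac{t\xi_{k}}{k}+O(q)\right)
=\mathfrak{m}(\xi)t+O(q\log2t).
\]
Since $w$ has bounded variation, $M_{\kappa}(n+1)-M_{\kappa}(n)\ll1$. The first differences of $M_{\kappa}(n)e^{-n/x}$ are therefore $O((1+n/x)e^{-n/x})$. Summation by parts and \eqref{eq-5} finish the proof.
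\end{proof}

For the rest of this section we assume $\mathrm{GRH}^{\flat}$. If $\chi$ is primitive of squarefree conductor, we write the nontrivial zeros of $L(s,\chi)$ as $\rho=\frac{1}{2}+i\gamma$, listed with multiplicity, and define
\[
Z_{\chi}(u)=\sum_{\gamma}\Gamma(\tfrac{1}{2}+i\gamma)e^{i\gamma u},
\qquad
T(x,\chi)=\sum_{W\mid n}E_{\kappa}(n)\chi(n)e^{-n/x}.
\]

\begin{lemma} \label{lemma-2}
Suppose that $Wd$ is squarefree, $d>1$, and $W,d\leq x^{1/16}$. For every primitive character $\chi$ modulo $d$,
\[
T(x,\chi)=-\frac{2\mu(d)Yx^{1/2}}{\phi(W)\phi(d)(\log x)^{\kappa}}\bigl(Z_{\chi}(\log x)+O(1)\bigr).
\]
\end{lemma}

\begin{proof}
Put $q=Wd$ and $\xi(n)=\chi(n)\mathbf{1}_{W\mid n}$. For each $k$, the Chinese remainder theorem shows that $\xi_{k}$ is a multiple of $\sum_{j\bmod d}\chi(jk)=0$. Thus Lemma \ref{lemma-1} gives
\begin{equation} \label{eq-6}
T(x,\chi)=\sum_{a,b\bmod q}\xi(a+b)\Psi(a)\Psi(b)+O(qx\log x),
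\end{equation}
where
\[
\Psi(a)=\sum_{m\equiv a\,(\mathrm{mod}\ q)}\Lambda(m)w(m)e^{-m/x}.
\]
Every character modulo $q$ has squarefree conductor. By the conditional prime number theorem for progressions \cite[Section 13.1]{MV2007} and partial summation,
\[
\Psi(a)=\mathbf{1}_{(a,q)=1}\frac{Y}{\phi(q)}+\Psi_{1}(a),
\qquad
\Psi_{1}(a)\ll x^{1/2}(\log x)^{2}.
\]

For $p\mid d$ the component $\chi_{p}$ of $\chi$ is nonprincipal, so the sum of $\chi_{p}(a+b)$ over the nonzero residues $b$ modulo $p$ is $-\chi_{p}(a)$. Consequently,
\[
J(a):=\sum_{\substack{b\bmod q\\ (b,q)=1}}\xi(a+b)=\mu(d)\chi(a)\mathbf{1}_{(a,W)=1}.
\]
In particular, $J$ sums to zero over the reduced residues modulo $q$. The double sum in \eqref{eq-6} therefore equals
\[
\frac{2Y}{\phi(q)}\sum_{a\bmod q}J(a)\Psi(a)+\sum_{a,b\bmod q}\xi(a+b)\Psi_{1}(a)\Psi_{1}(b).
\]
There are $Wd^{2}$ pairs $a,b$ with $W\mid a+b$. Dropping the condition $(a,W)=1$ from $J(a)$ changes the first sum by $O((\log x)^{2})$. Hence
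\begin{equation} \label{eq-13}
T(x,\chi)=\frac{2\mu(d)Y}{\phi(q)}\sum_{m}\Lambda(m)w(m)\chi(m)e^{-m/x}+O(Wd^{2}x(\log x)^{4}).
\end{equation}
Since $W^{2}d^{3}\leq x^{5/16}$, the error term here is admissible. It remains to show that
\begin{equation} \label{eq-7}
\sum_{m}\Lambda(m)w(m)\chi(m)e^{-m/x}=-\frac{x^{1/2}}{(\log x)^{\kappa}}\bigl(Z_{\chi}(\log x)+O(1)\bigr).
\end{equation}

For $0\leq\nu\leq1/4$ we have
\begin{equation} \label{eq-8}
\begin{split}
\sum_{m}\frac{\Lambda(m)\chi(m)}{m^{\nu}}e^{-m/x}
&=-\frac{1}{2\pi i}\int_{(2)}\frac{L'}{L}(s+\nu,\chi)\Gamma(s)x^{s}\,ds\\
&=-\sum_{\rho}\Gamma(\rho-\nu)x^{\rho-\nu}+O(x^{1/8}\log d).
\end{split}
\end{equation}
Here we moved the contour to $\Re s=1/8$, where the logarithmic derivative is $O(\log(d(|s|+2)))$. Taking $\nu=0$ proves \eqref{eq-7} for $\kappa=0$.

For $\kappa=1$ we use
\[
\frac{1}{\log m}=\int_{0}^{1/4}m^{-\nu}\,d\nu+\frac{m^{-1/4}}{\log m}.
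\]
The last term contributes $O(x^{1/4}(\log x)^{2})$ by partial summation. Stirling's formula gives $\Gamma(\rho-\nu)=\Gamma(\rho)+O(\nu e^{-|\gamma|})$, and we have $\sum_{\gamma}e^{-|\gamma|}\ll\log d$. Thus, by \eqref{eq-8}, the left side of \eqref{eq-7} is
\[
-x^{1/2}\int_{0}^{1/4}\bigl(Z_{\chi}(\log x)+O(\nu\log d)\bigr)x^{-\nu}\,d\nu+O(x^{1/4}(\log x)^{2}).
\]
As $Z_{\chi}(\log x)\ll\log d\leq\log x$, this gives \eqref{eq-7}.
\end{proof}

We next need a lower bound for the mean square of $Z_{\chi}$. An asterisk will restrict a sum to primitive characters, and $\phi^{*}(d)$ will denote their number modulo $d$. The following lemma is proved at the end of the section.

\begin{lemma} \label{lemma-3}
Let $d$ be squarefree and sufficiently large, with $\phi^{*}(d)\geq\frac{4}{5}\phi(d)$, and put $\ell=\log d$. Then, uniformly for real $u_{0}$,
\[
\sumstar_{\chi\bmod d}\ \int_{u_{0}-\ell}^{u_{0}+\ell}|Z_{\chi}(u)|^{2}\,du\gg\phi(d)\ell^{2}.
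\]
\end{lemma}

Let $\mathcal{D}$ be the set of squarefree integers $d$ such that
\[
N^{1/40}<d\leq N^{1/20},
\qquad
(d,W)=1,
\qquad
\sum_{p\mid d}\frac{1}{p}\leq\frac{1}{10}.
\]
For $d\in\mathcal{D}$ we have $\phi(d)\geq\frac{9}{10}d$ and
\[
\frac{\phi^{*}(d)}{\phi(d)}=\prod_{p\mid d}\left(1-\frac{1}{p-1}\right)\geq\frac{4}{5}.
\]
We claim that
\begin{equation} \label{eq-9}
\sum_{d\in\mathcal{D}}\frac{1}{d}\gg\frac{\phi(W)}{W}\log N.
\end{equation}

To see this, let $V$ be the product of the primes that divide $W$ or are less than $100$, and put $\theta=\phi(V)/V$. Then $\theta\asymp\phi(W)/W$ and $\theta^{-1}\leq2^{\omega(V)}=N^{o(1)}$. Let $N^{1/40}\leq t\leq\frac{1}{2}N^{1/20}$, and consider the integers $d\in(t,2t]$ prime to $V$. If $(k,V)=1$, then $\theta t/k+O(2^{\omega(V)})$ of them are divisible by $k$. Since $\sum_{p>100}p^{-2}<1/100$, at most $(\frac{1}{100}+o(1))\theta t$ of them fail to be squarefree. In the same way, the total of $\sum_{p\mid d}1/p$ over these $d$ is at most $(\frac{1}{100}+o(1))\theta t$, so at most $(\frac{1}{10}+o(1))\theta t$ of them have $\sum_{p\mid d}1/p>\frac{1}{10}$. Thus $(t,2t]$ contains at least $\theta t/2$ members of $\mathcal{D}$, and \eqref{eq-9} follows by dyadic summation.

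Now let $N^{4/5}\leq x\leq N^{9/10}$. The large sieve \cite[Chapter 27]{Davenport} states that, for arbitrary complex numbers $a_{k}$ and $K\geq1$,
\[
\sum_{d\leq D}\ \sumstar_{\chi\bmod d}\Bigl|\sum_{K_{0}<k\leq K_{0}+K}a_{k}\chi(k)\Bigr|^{2}
\ll(K+D^{2})\sum_{K_{0}<k\leq K_{0}+K}|a_{k}|^{2}.
\]
In $T(x,\chi)$ we write $n=Wk$, and apply this to each block $jx<n\leq(j+1)x$, with $K=x/W$ and $D=N^{1/20}$. We have $D^{2}\leq K$, and $e^{-2n/x}\leq e^{-j}e^{-n/x}$ on the $j$th block. Minkowski's inequality therefore gives
\[
\sum_{d\in\mathcal{D}}\ \sumstar_{\chi\bmod d}|T(x,\chi)|^{2}
\ll\frac{x}{W}\sum_{W\mid n}E_{\kappa}(n)^{2}e^{-n/x}.
\]
We multiply by $x^{-4}$ and integrate. With
\[
I(n)=\int_{N^{4/5}}^{N^{9/10}}e^{-n/x}\,\frac{dx}{x^{3}},
\]
Lemma \ref{lemma-2} and \eqref{eq-5} yield
\[
\frac{1}{W}\sum_{W\mid n}E_{\kappa}(n)^{2}I(n)
\gg\frac{(\log N)^{-4\kappa}}{\phi(W)^{2}}
\sum_{d\in\mathcal{D}}\frac{1}{d^{2}}\sumstar_{\chi\bmod d}
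\int_{\frac{4}{5}\log N}^{\frac{9}{10}\log N}|Z_{\chi}(u)+O(1)|^{2}\,du.
\]
The integrand is at least $\frac{1}{2}|Z_{\chi}(u)|^{2}-O(1)$. By Lemma \ref{lemma-3} with $u_{0}=\frac{17}{20}\log N$, the sum over $\chi$ is $\gg d(\log N)^{2}$. Using \eqref{eq-9}, we obtain
\begin{equation} \label{eq-10}
\sum_{W\mid n}E_{\kappa}(n)^{2}I(n)\gg\frac{(\log N)^{3-4\kappa}}{\phi(W)}.
\end{equation}

Finally,
\[
I(n)\leq\min\bigl(n^{-2},\,N^{-8/5},\,\exp(-nN^{-9/10})\bigr).
\]
By \eqref{eq-4}, the terms with $n\leq N^{1/2}$ or $n>N$ contribute $O(N^{-1/10}(\log N)^{4})$ to \eqref{eq-10}. This is negligible because $W\leq N^{1/20}$. For the remaining terms we use $I(n)\leq n^{-2}$, and Theorem \ref{theorem-3} follows.

\begin{proof}[Proof of Lemma \ref{lemma-3}]
We first remove the dependence on $u_{0}$ by taking absolute values of the off-diagonal terms, as in the lower bounds for averages of Montgomery's pair correlation function (see Goldston and Gonek \cite{GG}). The resulting sum is then estimated by the method of Montgomery \cite{Montgomery}.

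Write
\[
\langle f\rangle=\frac{1}{\ell}\int_{-\ell}^{\ell}\left(1-\frac{|u|}{\ell}\right)f(u)\,du,
\qquad
K(t)=\langle e^{itu}\rangle=\left(\frac{\sin(\ell t/2)}{\ell t/2}\right)^{2}.
\]
Put $c(t)=\Gamma(\frac{1}{2}+it)$ and $a(t)=\pi^{1/2}\sech(\pi t/2)$. Then
\[
|c(t)|^{2}=\pi\sech(\pi t)\leq a(t)^{2}.
\]
Let $A_{\chi}(u)=\sum_{\gamma}a(\gamma)e^{i\gamma u}$. Since $K\geq0$ and $K(0)=1$,
\begin{equation} \label{eq-11}
\begin{split}
\langle|Z_{\chi}(u_{0}+u)|^{2}\rangle
&=\sum_{\gamma,\gamma'}c(\gamma)\overline{c(\gamma')}e^{i(\gamma-\gamma')u_{0}}K(\gamma-\gamma')\\
&\geq2\sum_{\gamma}|c(\gamma)|^{2}-\sum_{\gamma,\gamma'}|c(\gamma)c(\gamma')|K(\gamma-\gamma')\\
&\geq2\sum_{\gamma}|c(\gamma)|^{2}-\langle|A_{\chi}|^{2}\rangle.
\end{split}
\end{equation}

We use Weil's explicit formula \cite[Section 12.2]{MV2007} in the following form. Let $h$ be holomorphic and $O((1+|t|)^{-3})$ in the strip $|\Im t|\leq3/4$, and put $\widehat{h}(v)=\frac{1}{2\pi}\int_{\mathbb{R}}h(t)e^{-itv}\,dt$. If $\chi$ is primitive modulo $d>1$ and $\chi(-1)=(-1)^{\mathfrak{a}}$ with $\mathfrak{a}\in\{0,1\}$, then
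\begin{equation} \label{eq-12}
\begin{split}
\sum_{\gamma}h(\gamma)
&=\frac{1}{2\pi}\int_{\mathbb{R}}h(t)\left(\log\frac{d}{\pi}+\Re\frac{\Gamma'}{\Gamma}\Bigl(\frac{1}{4}+\frac{\mathfrak{a}+it}{2}\Bigr)\right)dt\\
&\qquad-\sum_{m}\frac{\Lambda(m)}{m^{1/2}}\bigl(\chi(m)\widehat{h}(\log m)+\overline{\chi}(m)\widehat{h}(-\log m)\bigr).
\end{split}
\end{equation}

For the diagonal sum in \eqref{eq-11}, observe that
\[
|c(t)|^{2}=\pi\sum_{j\geq1}2^{-j}\sech^{2j}(\pi t/2)
\qquad\text{and}\qquad
\int_{\mathbb{R}}|c(t)|^{2}\,dt=\pi.
\]
Fix a partial sum $h$ of this series whose integral is at least $3$. It is admissible in \eqref{eq-12}, and $\widehat{h}(v)\ll e^{-3|v|/4}$, so the sum over $m$ is $O(1)$. Hence
\begin{equation} \label{eq-14}
2\sum_{\gamma}|c(\gamma)|^{2}\geq2\sum_{\gamma}h(\gamma)\geq\frac{3\ell}{\pi}+O(1).
\end{equation}

Next let $b(v)=\widehat{a}(v)=\pi^{-1/2}\sech v$, so that $\int_{\mathbb{R}}b(v)^{2}\,dv=2/\pi$. Taking $h(t)=a(t)e^{itu}$ in \eqref{eq-12}, we find that, uniformly for $u\geq0$,
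\[
A_{\chi}(u)=\ell b(u)-P_{\chi}(u)+O(1),
\qquad
P_{\chi}(u)=\sum_{m}\frac{\Lambda(m)\chi(m)}{m^{1/2}}b(\log m-u).
\]
Suppose that $0\leq u\leq\ell$. The prime number theorem gives $\sum_{m\leq e^{v}}\Lambda(m)^{2}/m=\frac{1}{2}v^{2}+O(1)$ for $v\geq0$. By orthogonality, the part of $P_{\chi}(u)$ with $m<d$ has mean square, over all $\chi$ modulo $d$, at most
\[
\sum_{m}\frac{\Lambda(m)^{2}}{m}b(\log m-u)^{2}=\frac{2u}{\pi}+O(1).
\]
A block $2^{j}d\leq m<2^{j+1}d$ meets each residue class $2^{j}$ times, so its mean square is $O(2^{-j}(\ell+j)e^{2(u-\ell)})$. Minkowski's inequality now gives
\[
\frac{1}{\phi(d)}\sum_{\chi\bmod d}|P_{\chi}(u)+O(1)|^{2}
\leq\frac{2u}{\pi}+O(\ell^{1/2}+\ell e^{u-\ell}).
\]
Since $P_{\chi}(u)\ll e^{u/2}$, the cross term with $\ell b(u)$ is $O(\ell e^{-u/2})$. Thus
\[
\sumstar_{\chi\bmod d}|A_{\chi}(u)|^{2}
\leq\phi^{*}(d)\ell^{2}b(u)^{2}+\phi(d)\left(\frac{2u}{\pi}+O(\ell^{1/2}+\ell e^{u-\ell}+\ell e^{-u/2})\right).
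\]
The function $|A_{\chi}|$ is even, $\langle b^{2}\rangle\leq2/(\pi\ell)$, and $\langle|u|\rangle=\ell/3$. Therefore
\begin{equation} \label{eq-15}
\sumstar_{\chi\bmod d}\langle|A_{\chi}|^{2}\rangle
\leq\frac{2\ell}{\pi}\left(\phi^{*}(d)+\frac{\phi(d)}{3}\right)+O(\phi(d)\ell^{1/2}).
\end{equation}
Combining \eqref{eq-11}, \eqref{eq-14}, and \eqref{eq-15}, we arrive at
\[
\frac{1}{\ell}\sumstar_{\chi\bmod d}\ \int_{u_{0}-\ell}^{u_{0}+\ell}|Z_{\chi}(u)|^{2}\,du
\geq\frac{\ell}{\pi}\left(\phi^{*}(d)-\frac{2}{3}\phi(d)\right)+O(\phi(d)\ell^{1/2}).
\]
The lemma follows because $\frac{4}{5}>\frac{2}{3}$.
\end{proof}

\section{Proof of Theorem \ref{theorem-4}} \label{section 5}

Let $\rho$ be the given zero, and let $j$ be its multiplicity. Put
\[
\eta=\min(\epsilon/4,1/20)
\qquad\text{and}\qquad
X=N^{1-2\eta}.
\]
Implied constants may now depend on $\chi$, $\rho$, and $\eta$. Let $\delta=1$ if $q=1$ and $\delta=0$ otherwise, and define, for $x>0$,
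\[
\Delta(x)=\sum_{m}(\Lambda(m)\chi(m)-\delta)w(m)e^{-m/x}.
\]
We first show that, for large $N$, there is an $x$ with
\begin{equation} \label{eq-16}
N^{1-3\eta}\leq x\leq N^{1-\eta}
\qquad\text{and}\qquad
|\Delta(x)|\geq N^{\beta-3\eta}.
\end{equation}
For this we use a kernel that removes every zero except $\rho$, in the manner of Pintz \cite{Pintz}.

For $\Re s>1$ we have
\begin{equation} \label{eq-17}
D_{\kappa}(s):=\sum_{m}\frac{(\Lambda(m)\chi(m)-\delta)w(m)}{m^{s}}
=\frac{1}{\Gamma(s)}\int_{0}^{\infty}\Delta(x)x^{-s-1}\,dx.
\end{equation}
Moreover,
\[
D_{0}(s)=-\frac{L'}{L}(s,\chi)-\delta(\zeta(s)-1)
\qquad\text{and}\qquad
D_{1}'(s)=-D_{0}(s).
\]
The function
\[
H(s)=\frac{(s-1)^{\delta}L(s,\chi)}{(s-\rho)^{j}}e^{s^{2}}X^{s}
\]
is entire, and $|H(\rho)|\asymp X^{\beta}$. The only singularity of $D_{0}(s)H(s)$ is a simple pole at $\rho$, with residue $-jH(\rho)$. Let $H^{(\kappa)}$ be the derivative of order $\kappa$. Integrating by parts when $\kappa=1$, and then moving the contour to $\Re s=0$, we obtain
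\[
\frac{1}{2\pi i}\int_{(2)}D_{\kappa}(s)H^{(\kappa)}(s)\,ds
=\frac{1}{2\pi i}\int_{(2)}D_{0}(s)H(s)\,ds
=-jH(\rho)+O(1).
\]
By \eqref{eq-17}, the left side equals
\[
\int_{0}^{\infty}\Delta(x)k(x)\,\frac{dx}{x},
\qquad\text{where}\qquad
k(x)=\frac{1}{2\pi i}\int_{(2)}\frac{H^{(\kappa)}(s)}{\Gamma(s)}x^{-s}\,ds.
\]
The last integrand is entire and decays rapidly in vertical strips. Moving the contour to $\Re s=\pm A$ gives
\[
k(x)\ll_{A}\min(x/X,X/x)^{A}\log X
\]
for every $A>0$. Since $\Delta(x)\ll x$, the values of $x$ outside $[XN^{-\eta},XN^{\eta}]$ contribute $O(1)$. Hence $|\Delta(x)|\gg X^{\beta}/\log X$ at some point of this interval, which proves \eqref{eq-16}.

Fix such an $x$. Write $e(t)=e^{2\pi it}$ and, for $(a,q)=1$, put
\[
F(a)=\sum_{m}\Lambda(m)w(m)e(am/q)e^{-m/x}.
\]
As $\chi$ is primitive, its Gauss sum is nonzero, and
\[
\tau(\overline{\chi})\Delta(x)=\sum_{\substack{a\bmod q\\ (a,q)=1}}\overline{\chi}(a)\left(F(a)-\frac{\mu(q)}{\phi(q)}Y\right).
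\]
By \eqref{eq-16}, one of the differences on the right has modulus $\gg N^{\beta-3\eta}$. On the other hand, the prime number theorem for the fixed modulus $q$ gives $F(a)\sim\mu(q)Y/\phi(q)$, where $\mu(q)\neq0$. For this value of $a$ we therefore have
\begin{equation} \label{eq-18}
\left|F(a)^{2}-\frac{Y^{2}}{\phi(q)^{2}}\right|\gg YN^{\beta-3\eta}\gg\frac{xN^{\beta-3\eta}}{\log N}.
\end{equation}

We apply Lemma \ref{lemma-1} with $\xi(n)=e(an/q)$. Here $\xi_{k}=\mathbf{1}_{q\mid k}$ and, since $q$ is squarefree,
\[
\mathfrak{m}(\xi)
=C_{2}\prod_{\substack{p\mid q\\ p>2}}\frac{1}{p(p-2)}\prod_{\substack{p\nmid q\\ p>2}}\left(1+\frac{1}{p(p-2)}\right)
=\frac{1}{\phi(q)^{2}}.
\]
Together with \eqref{eq-4}, this gives
\begin{align*}
F(a)^{2}-\frac{Y^{2}}{\phi(q)^{2}}
&=\sum_{n}E_{\kappa}(n)e(an/q)e^{-n/x}+O(x\log x)\\
&\ll x\max_{N^{1/2}<n\leq N}|E_{\kappa}(n)|+N(\log N)^{2}.
\end{align*}
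The right side of \eqref{eq-18} is at least $N^{6/5}/\log N$, so the term $N(\log N)^{2}$ is negligible. We conclude that
\[
\max_{N^{1/2}<n\leq N}|E_{\kappa}(n)|\gg\frac{N^{\beta-3\eta}}{\log N}.
\]
Since $3\eta<\epsilon$, Theorem \ref{theorem-4} follows.

\end{document}
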